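# The exact range in which Hodge filtered cobordism refines the Abel–Jacobi map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins and Quick lifted the Deligne cycle class to a quotient of Hodge filtered complex cobordism. We show that their class detects algebraically trivial cycles that are invisible both to Deligne cohomology and to topological cobordism. At a prime $\ell$, this happens for cycles of codimension $p$ and dimension $d$ if and only if $p\ge 3$ and $d\ge \ell^2+\ell$. The same range is sharp for Totaro's refinement of the Betti class. We also show that the extra information is unbounded, already in codimension three.

## 1. Introduction

Let $X$ be a smooth connected projective complex variety. Cohomology is integral unless stated otherwise. Write $\mathbb L=\pi_*MU=\mathbb Z[x_1,x_2,\dots]$ and $I=(x_1,x_2,\dots)$, and put
$$\mathcal M^p(X)=MU_{\mathcal D}^{2p}(p)(X)=MU_{\log}^{2p}(p)(X),\qquad \overline{\mathcal M}^*(X)=\mathcal M^*(X)/I\mathcal M^*(X).$$
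Hopkins and Quick [HQ, §7.2] construct a ring homomorphism $\varphi:\Omega^*(X)\to\mathcal M^*(X)$ from algebraic cobordism. Since $CH^*=\Omega^*/I\Omega^*$ [LM], it induces a ring homomorphism
$$\mathrm{cl}_{HQ}:CH^*(X)\to\overline{\mathcal M}^*(X),$$
compatible with pullbacks and pushforwards. This refines both the Deligne class $\mathrm{cl}_{\mathcal D}$ and Totaro's class $\mathrm{cl}_T:CH^*(X)\to MU^*(X)\otimes_{\mathbb L}\mathbb Z$.

Their Abel–Jacobi map is the restriction of $\varphi$ to $\ker(\Omega^p(X)\to MU^{2p}(X))$. Let $CH^p(X)_{\rm cob}$ be the image of this kernel in $CH^p(X)$. Totaro's class vanishes on this group. It contains all algebraically trivial cycles: lift a family of cycles over a connected curve to $\Omega^p$, and restrict to two fibres.

### Previous results

- The examples in [HQ, §7.3] have the form $[\mathbb P^1]\cdot D$. They vanish in the Chow ring, so they say nothing about $\mathrm{cl}_{HQ}$.
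- Quick [Q1] and Haus–Quick [HaQ] described the new Abel–Jacobi map geometrically. Benoist [B] used Hodge classes in cobordism to obstruct algebraicity.
- Totaro [T1] found a homologically trivial 2-torsion cycle of codimension 3, on a variety of dimension 15, with $\mathrm{cl}_T\ne0$. Kameko [K2] extended Totaro's related mod 2 examples to odd primes.
- In codimension at most 2, $\mathrm{cl}_T$ sees no more than the Betti class [T1], and $\mathrm{cl}_{HQ}$ sees no more than the Deligne class [Q2].
- Torsion cycles with zero Abel–Jacobi invariant have been found by other methods, also in smaller dimensions than ours [Sc, SV, T2, SS, Sr]. Those results do not concern detection by cobordism.

I know of no earlier cycle shown to have $\mathrm{cl}_{\mathcal D}=0$, $\mathrm{cl}_T=0$ and $\mathrm{cl}_{HQ}\neq0$.

### New results

**Theorem A.** *Let $\ell$ be a prime and let $p,d\ge0$. The following are equivalent.*

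1. *$p\ge3$ and $d\ge\ell^2+\ell$.*
2. *There are $X$ of dimension $p+d$ and an algebraically trivial $z\in CH^p(X)$, both defined over $\overline{\mathbb Q}$, with*
$$\ell z=0,\qquad \mathrm{cl}_{\mathcal D}(z)=0,\qquad \mathrm{cl}_T(z)=0,\qquad \mathrm{cl}_{HQ}(z)\ne0 .$$
3. *There are $X$ of dimension $p+d$ and $z\in CH^p(X)_{\rm cob}$ with $\mathrm{cl}_{\mathcal D}(z)=0$ and $\mathrm{cl}_{HQ}(z)\neq0$ in $\overline{\mathcal M}^p(X)_{(\ell)}$.*

*Moreover, if $\dim X=p+d$ and $d\le \ell^2+\ell-2$, the whole map $\overline{\mathcal M}^p(X)_{(\ell)}\to H^{2p}_{\mathcal D}(X,\mathbb Z(p))_{(\ell)}$ is injective.*

**Theorem B.** *Condition (1) is also equivalent to each of the following.*

4. *There are $X$ of dimension $p+d$ and $z\in CH^p(X)$, both defined over $\overline{\mathbb Q}$, with $\ell z=0$, $[z]=0$ in $H^{2p}(X)$, and $\mathrm{cl}_T(z)\ne0$.*
5. *For some $X$ of dimension $p+d$, the map $(MU^*(X)\otimes_{\mathbb L}\mathbb Z_{(\ell)})^{2p}\to H^{2p}(X,\mathbb Z_{(\ell)})$ is not injective.*

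Thus both phenomena first occur in dimension exactly 9, and at the prime $\ell$ in dimension exactly $\ell^2+\ell+3$.

**Theorem C.** *For every $N\ge2$ there are a smooth projective variety $Y$ and $Z\in CH^2(Y)$, defined over $\overline{\mathbb Q}$, with the following property. For every smooth connected projective variety $C$, the homomorphism*
$$\mathrm{Pic}^0(C)\to\overline{\mathcal M}^3(Y\times C),\qquad L\mapsto \mathrm{cl}_{HQ}(Z\times c_1(L)),$$
*is injective, whereas $L\mapsto\mathrm{cl}_{\mathcal D}(Z\times c_1(L))$ has kernel $\mathrm{Pic}^0(C)[N]$.*

So every finite abelian group occurs as a group of algebraically trivial codimension 3 cycles on which $\mathrm{cl}_{\mathcal D}$ and $\mathrm{cl}_T$ vanish and $\mathrm{cl}_{HQ}$ is injective.

One case lies outside these theorems. For $p\geq3$ and $d=\ell^2+\ell-1$, I do not know whether $\mathrm{cl}_{HQ}$ can be $\ell$-locally finer than $\mathrm{cl}_{\mathcal D}$ on cycles outside $CH^p(X)_{\rm cob}$.

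### Sources of the method

Multiplying a codimension 2 cycle with divisible class by a torsion divisor is Totaro's idea [T1], as is the use of Wilson's splitting. Torsion divisors on elliptic curves appear in [Sc, T2]. The group in §5 is Kameko's [K1]. Projective approximation of classifying spaces goes back to Godeaux–Serre and Ekedahl [E], and hypersurfaces in blow-ups of such approximations are used in [B].

The Lefschetz theorem controls such approximations only up to the middle degree. In the sharp dimension $n$, our obstruction has degree $2n-3$. Sections 6 and 7 overcome this by constructing varieties with a prescribed fundamental class.

## 2. Preliminaries

Fix $X$ of dimension $n$. Let $\mathbf C_r$ be the Eilenberg–MacLane spectrum of $R\Gamma(X,\Omega^{<r})$, so that $\pi_{-k}\mathbf C_r=H^k(X,\mathbb C)/F^r$. For a connective rationally even spectrum $E$, the defining square of [HQ, §4.1] gives a fibre sequence
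$$E_{\mathcal D}(p)(X)\to E^X\to \mathbf V^p(E):=\bigvee_j\Sigma^{2j}\mathbf C_{p+j}\otimes\pi_{2j}E. \tag{2.1}$$
Here $E^X$ is the function spectrum, the second map is induced by the character $E\to H(\pi_*E\otimes\mathbb C)$, and we suppress powers of $2\pi i$.

Put $\mathcal D^p(E)=E^{2p}_{\mathcal D}(p)(X)$. Hodge theory identifies $\pi_{1-2p}\mathbf V^p(E)$ with $E^{2p-1}(X)\otimes\mathbb R$. This gives the exact sequence of [HQ, §4.3]:
$$E^{2p-1}(X)\to E^{2p-1}(X)\otimes\mathbb R\xrightarrow{\ a\ }\mathcal D^p(E)\xrightarrow{\rm top}\mathrm{Hdg}^p(E)\to0. \tag{2.2}$$
The group $\mathrm{Hdg}^p(E)\subset E^{2p}(X)$ consists of the classes whose components in the groups $H^{2p+2j}(X,\mathbb Q)\otimes\pi_{2j}E$ are all Hodge classes. We use three formal properties.

**(P1)** A map of spectra induces a map of the sequences (2.1), preserving the index $j$ on $\mathbf V^p$. The homotopy needed for this is unique up to homotopy, by rational evenness [HQ, §4.2]. So $\mathcal D^p$ is an additive functor. We have $\mathcal D^p(\Sigma^{2i}E)=\mathcal D^{p+i}(E)$, and $x\in\pi_{2i}MU$ acts on $\mathcal M^*(X)$ through $x:\Sigma^{2i}MU\to MU$.

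**(P2)** A cofibre sequence $E'\to E\to E''$ of rationally even spectra gives an exact sequence $\mathcal D^p(E')\to\mathcal D^p(E)\to\mathcal D^p(E'')$. Indeed, the cofibre sequence splits rationally. Choosing the characters compatibly with a splitting gives a cofibre sequence of the sequences (2.1).

**(P3)** For $w\in\mathcal M^*(X)$ we have $w\cdot a(\xi)=a(\mathrm{top}(w)\,\xi)$. This holds because the Mayer–Vietoris boundary of a pullback of ring spectra is a module map.

We write $\theta:MU\to H\mathbb Z$ for the Thom class and for the maps it induces.

For a prime $\ell$, let $Q_i$ be the Milnor operations. They are derivations of degree $2\ell^i-1$. If $u$ has degree one and Bockstein $y$, then $Q_iu=y^{\ell^i}$. They kill Chern classes, Thom classes of complex bundles, and reductions of integral classes of degree one. For an integral class $x$, put
$$Q(x)=Q_2Q_1(x\bmod \ell).$$

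## 3. Injectivity below the threshold

**Proposition 3.1.** *Let $\dim X=n=p+d$, and localize all groups at $\ell$.*

- *(a) If $p\le2$ or $d\le\ell^2+\ell-2$, then $\theta$ is injective on $\overline{\mathcal M}^p(X)$.*
- *(b) If $d=\ell^2+\ell-1$, then $\theta$ is injective on the image of $a$ in $\overline{\mathcal M}^p(X)$.*
- *(c) If $p\le 2$ or $d\le\ell^2+\ell-1$, then $\theta$ is injective on $(MU^*(X)\otimes_{\mathbb L}\mathbb Z)^{2p}$.*

The cases $p\le2$ are due to Totaro and Quick. We include the short argument for completeness.

*Proof.* By Quillen's splitting, $MU_{(\ell)}$ is the wedge of $BP$ and of its multiples by monomials of positive degree. So for (a) it suffices to show that every $z_1\in\mathcal D^p(BP)$ with zero Deligne class lies in $\sum_{m\geq1} v_m\mathcal D^*(BP)$. For (b) we may also assume $\mathrm{top}(z_1)=0$.

We use the cofibre sequences of $BP$-modules [JW]
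$$\Sigma^{2(\ell^m-1)}BP\langle m\rangle\xrightarrow{v_m}BP\langle m\rangle\to BP\langle m-1\rangle,\qquad BP\langle0\rangle=H\mathbb Z_{(\ell)}.$$
Suppose $z_m\in\mathcal D^p(BP)$ vanishes in $\mathcal D^p(BP\langle m-1\rangle)$. By (P2), its image in $\mathcal D^p(BP\langle m\rangle)$ is $v_mw_m$, where
$$w_m\in\mathcal D^q(BP\langle m\rangle),\qquad q=p+\ell^m-1.$$
If $w_m$ lifts to $\tilde w_m\in\mathcal D^q(BP)$, we continue with $z_{m+1}=z_m-v_m\tilde w_m$. The process ends with zero, because $\mathcal D^p(BP)=\mathcal D^p(BP\langle m\rangle)$ for large $m$.

The map $BP\to BP\langle m\rangle$ is rationally split surjective. By (2.2), it is therefore enough to lift $\mathrm{top}(w_m)$ to a Hodge class in $BP^{2q}(X)$. For (c), run the same induction with $E^{2p}(X)$ in place of $\mathcal D^p(E)$; then any lift will do.

*Suppose $p\le2$.* Wilson's theorem [W] says that $BP\to BP\langle m\rangle$ has a section on $k$-th spaces when $k\le2(1+\ell+\dots+\ell^m)$. It applies to $k=2q$ and provides a lift. The rational cohomology of the $2q$-th space of $BP\langle m\rangle$ is polynomial on the components of the tautological class. Hence the components of the lift are homogeneous rational polynomials in those of $\mathrm{top}(w_m)$, and so they are Hodge classes.

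*Suppose $d\le\ell^2+\ell-1$.* Then $d<\ell^3-1$. So $BP$ and all $BP\langle m\rangle$ with $m\geq2$ have the same cohomology on $X$ in degrees $\geq 2p-1$. Only the step $m=1$ remains, and it suffices to lift to $BP\langle2\rangle$.

Put $k=n-q=d-\ell+1\le\ell^2$. By Poincaré duality, the lifting problem is governed by the exact sequence
$$BP\langle2\rangle_{2k}(X)\to BP\langle1\rangle_{2k}(X)\xrightarrow{\partial}BP\langle2\rangle_{2k-2\ell^2+1}(X).$$
If $k<\ell^2$, the last group is zero. The new components of a lift have cohomological degree at least $2q+2\ell^2-2\ge2n$, so they are automatically Hodge. This proves (a), and (c) in this range.

Let $k=\ell^2$. The target of $\partial$ is now $H_1(X,\mathbb Z_{(\ell)})$. Each nonzero element of this group is detected by a map $X\to B\mathbb Z/\ell^r$. The reduced $BP\langle1\rangle$-homology of $B\mathbb Z/\ell^r$ lies in odd degrees, by the Atiyah–Hirzebruch spectral sequence. By naturality $\partial=0$, which completes (c).

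In case (b) we have $v_1\mathrm{top}(w_1)=0$, so $\mathrm{top}(w_1)$ is torsion. Put $\Lambda=\mathbb Q/\mathbb Z_{(\ell)}$. Then $\mathrm{top}(w_1)$ is dual to the Bockstein of a class in $BP\langle1\rangle_{2\ell^2+1}(X;\Lambda)$. The obstruction to lifting this class to $BP\langle 2\rangle$ lies in
$$BP\langle2\rangle_2(X;\Lambda)=(\pi_2BP\langle2\rangle\otimes\Lambda)\oplus\mathrm{Hom}(H^2(X),\Lambda).$$
Choose a map $X\to(\mathbb{CP}^\infty)^r$ that is surjective on $H^2$. It is injective on the displayed group. But $BP\langle1\rangle_*((\mathbb{CP}^\infty)^r;\Lambda)$ vanishes in odd degrees, so the obstruction is zero. Taking the Bockstein of a lift, we see that $\mathrm{top}(w_1)$ lifts to a torsion class. Torsion classes are Hodge. ∎

## 4. Tests for non-vanishing

Define $\mathbf F$, $\mathbf K$ and $\mathbf I$ by the cofibre sequences
$$\mathbf F=\bigvee_{i\ge1}\Sigma^{2i}MU\xrightarrow{\phi=(x_i)}MU\to\mathbf K,\qquad \mathbf I\to MU\xrightarrow{\theta}H\mathbb Z\xrightarrow{\delta}\Sigma\mathbf I .$$
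Since $\mathbf F$ is 1-connected, $\theta$ extends uniquely to $\kappa:\mathbf K\to H\mathbb Z$, and $\phi$ lifts to $\tilde\phi:\mathbf F\to\mathbf I$. For a space $S$, let
$$\Phi^k(S)=\kappa(\mathbf K^k(S))\subset H^k(S).$$
The mod $\ell$ cohomology of $MU$ is even, so $Q_1\theta=0$. We may therefore write $Q_1=\psi\delta$ on integral classes, for a map $\psi:\mathbf I\to\Sigma^{2\ell-2}H\mathbb F_\ell$.

**Lemma 4.1.**

- *(a) $Q$ vanishes on $\Phi^*(S)$.*
- *(b) Let $\xi\in MU^{2p-1}(X)\otimes\mathbb R$. If $a(\xi)$ vanishes in $\overline{\mathcal M}^p(X)$, then $\theta(\xi)\in H^{2p-1}(X,\mathbb R)$ is the image of an element of $\Phi^{2p-1}(X)$.*
- *(c) If $\nu\in\mathbf I^k(X)$ maps into $I\cdot MU^*(X)$, then $Q_2\psi(\nu)\in Q(H^{k-1}(X))$.*

*Proof.* (a) The class $Q_1\kappa$ vanishes on $MU$, so it comes from $H^*(\Sigma\mathbf F;\mathbb F_\ell)$. This group is concentrated in odd degrees, so $Q_2$ acts on it by zero.

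(b) Take cofibres of the map of sequences (2.1) induced by $\phi$. This gives a fibre sequence $\mathbf D\to\mathbf K^X\to\mathbf V$. By hypothesis and (P1), $a(\xi)$ comes from $\mathcal D^p(\mathbf F)$, so it vanishes in $\pi_{-2p}\mathbf D$. Hence the image of $\xi$ in $\pi_{1-2p}\mathbf V$ comes from some $x\in\mathbf K^{2p-1}(X)$.

Since $\pi_0\mathbf F=0$, the summand $j=0$ of $\mathbf V$ is $\mathbf C_p$. The projection $\mathbf K^X\to\mathbf C_p$ is induced by a class in $H^0(\mathbf K,\mathbb C)$ extending $\theta$, and this class must be $\kappa$. Thus $\kappa(x)$ and $\theta(\xi)$ agree in $\pi_{1-2p}\mathbf C_p=H^{2p-1}(X,\mathbb R)$.

(c) We can write $\nu=\tilde\phi(w)+\delta(x)$ with $w\in\mathbf F^k(X)$ and $x\in H^{k-1}(X)$. The class $Q_2\psi\tilde\phi\in H^*(\mathbf F;\mathbb F_\ell)$ has odd degree, so it is zero. Hence $Q_2\psi(\nu)=Q(x)$. ∎

For $\eta\in H^1(X,\mathbb R)$, let $L_\eta\in\mathrm{Pic}^0(X)=H^1(X,\mathbb R)/H^1(X)$ be the line bundle with Deligne class $a(\eta)$.

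**Lemma 4.2.** *Let $Z\in CH^2(X)$ and $z=Z\cdot c_1(L_\eta)$. Then $\mathrm{cl}_{\mathcal D}(z)=0$ if and only if $[Z]\eta\in H^5(X,\mathbb R)$ is the image of an integral class. If $\mathrm{cl}_{HQ}(z)=0$, then $[Z]\eta$ is the image of a class in $\Phi^5(X)$.*

*Proof.* The bundle $L_\eta$ is topologically trivial, so $\varphi(c_1^\Omega(L_\eta))=a(\tilde\eta)$ for some $\tilde\eta$. Since $MU^1(X)\to H^1(X)=[X,S^1]$ is onto, we can arrange that $\theta(\tilde\eta)=\eta$. Lift $Z$ to $\tilde Z\in\Omega^2(X)$. By (P3), $\mathrm{cl}_{HQ}(z)$ is represented by $a(\xi)$, where $\xi=\mathrm{top}(\varphi(\tilde Z))\,\tilde\eta$. We have $\theta(\xi)=[Z]\eta$. Now apply (2.2) for $H\mathbb Z$, and Lemma 4.1(b). ∎

## 5. A universal cycle of codimension two

Fix $N\ge2$. Let
$$\tilde G=\{(g_1,g_2)\in GL_N\times GL_N:\det g_1=\det g_2\},\qquad G=\tilde G/\mathbb G_m,\qquad \bar G=PGL_N,$$
where $\mathbb G_m$ is the diagonal group of scalars. The first projection $G\to\bar G$ has kernel $SL_N$, and the diagonal $\bar G\subset G$ is a section.

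Let $V_1,V_2$ be the standard representations of $\tilde G$. Then $V_1^\vee\otimes V_2$ and $V_1^\vee\otimes V_1$ are representations of $G$. Every $G$-torsor on a smooth variety therefore defines a cycle class
$$Z=c_2(V_1^\vee\otimes V_2)-c_2(V_1^\vee\otimes V_1)\in CH^2 .$$

The centre of the kernel $SL_N$ and the diagonal give a subgroup $\mu_N\times\bar G\subset G$. The cyclic permutation matrix and $\mathrm{diag}(1,\zeta,\dots,\zeta^{N-1})$, with $\zeta=e^{2\pi i/N}$, generate $(\mathbb Z/N)^2\subset\bar G$. We obtain a subgroup
$$A=(\mathbb Z/N)^3\cong\mu_N\times(\mathbb Z/N)^2\subset G.$$
Let $u_1,u_2,u_3\in H^1(BA,\mathbb Z/N)$ be the coordinates. Let $\beta$ be the integral Bockstein, and put $y_j=\beta u_j$.

**Lemma 5.1.** *There is a class $\alpha\in H^4(BG)$, vanishing on $B\bar G$, with the following properties.*

- *(a) For every connected CW complex $S$,*
$$H^4(S\times BG)=H^4(S\times B\bar G)\oplus\mathbb Z\alpha,\qquad H^5(S\times BG)=H^5(S\times B\bar G)\oplus\alpha H^1(S),$$
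*and both second summands are torsion-free.*
- *(b) $[Z]=N\alpha$.*
- *(c) $\alpha|_{BA}=\pm\beta(u_1u_2u_3)+q(y_1,y_2,y_3)$ for an integral quadratic form $q$.*

*Proof.* Consider the Serre spectral sequence of the pair $(S\times BG,S\times B\bar G)$ over $S\times B\bar G$. The reduced cohomology of the fibre $BSL_N$ in degrees at most 5 is $\mathbb Zc_2$. So the relative $H^4$ is $\mathbb Z$ and the relative $H^5$ is $H^1(S)$. Let $\alpha$ be the relative class restricting to $c_2$. This proves (a).

The class $[Z]$ vanishes on $B\bar G$ and restricts to $Nc_2$ on the fibre. This proves (b).

The same characterization, applied to $\tilde G\to GL_N$, shows that $\alpha$ pulls back to $c_2(V_2)-c_2(V_1)$ on $B\tilde G$. On $B\mu_N\times BGL_N$ we have $V_2=V_1\otimes L$ with $c_1(L)=y_1$. There $\alpha$ becomes
$$\tbinom N2y_1^2+(N-1)\,y_1c_1(V_1).$$
Let $b\in H^2(B\bar G,\mathbb Z/N)$ be the generator that pulls back to $c_1\bmod N$. The groups $H^i(B\bar G)$ for $i=1,2,3$ are $0,0,\mathbb Z/N$. By the Künneth formula, $H^4(B\mu_N\times B\bar G,B\bar G)\cong(\mathbb Z/N)^2$. The classes $y_1^2$ and $\beta(u_1b)$ pull back to $y_1^2$ and $y_1c_1(V_1)$, which are independent of order $N$. So they form a basis, and
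$$\alpha|_{B\mu_N\times B\bar G}=\tbinom N2y_1^2-\beta(u_1b).$$
The two matrices generating $(\mathbb Z/N)^2$ have commutator $\zeta^{\pm1}$. Hence $b$ restricts to $\pm u_2u_3$ plus a linear combination of $y_2$ and $y_3$. Since $\beta(u_1y_j)=y_1y_j$, (c) follows. ∎

For $N=\ell$, part (c) gives
$$Q(\alpha)|_{BA}=\pm Q_2Q_1Q_0(u_1u_2u_3)=\pm\Delta,\qquad \Delta=\det\big(y_j^{\ell^{i-1}}\big)_{1\le i,j\le3}. \tag{5.1}$$

## 6. Products of lens spaces as projective varieties

We first represent the homology class of a lens space by the mapping torus of an algebraic automorphism of finite order. The construction compactifies the Milnor fibration of a Brieskorn polynomial.

**Lemma 6.1.** *Let $s\ge1$ and $m=\ell^{s+1}$. There is a projective variety $Y_s$ of pure dimension $s$, possibly singular, with an action of $\mu_m$ and an equivariant étale $\mathbb Z/\ell$-cover, all defined over $\overline{\mathbb Q}$, with the following property. The induced class $u\in H^1(T_s,\mathbb F_\ell)$ on $T_s=(Y_s\times S^1)/\mu_m$ satisfies*
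$$\int_{T_s}u\,(\beta u)^s\ne0 .$$

*Proof.* Let $\mathbb P$ be the weighted projective space with coordinates $z_0,\dots,z_s,w$ of weights $1,\ell,\dots,\ell^s,1$. The polynomial
$$P(z)=z_0^{\ell^{s+1}}+z_1^{\ell^{s}}+\dots+z_s^{\ell}$$
has weighted degree $m$. It is invariant under $\sigma[z:w]=[\zeta z:w]$, where $\zeta=e^{2\pi i/\ell}$.

A point is fixed by $\sigma$ if and only if there is $\lambda\in\mathbb C^*$ with $\lambda w=w$ and $\lambda^{\ell^j}z_j=\zeta z_j$ for all $j$. If $w\ne0$, this forces $z=0$. If $z_i,z_j\ne0$ with $i<j$, it forces $\zeta=\zeta^{\ell^{j-i}}=1$, which is false. So the fixed points are the coordinate points. Consequently $\sigma$ has exactly one fixed point, $o=([0:1],0)$, on the compact set
$$\mathcal W=\{([z:w],t)\in\mathbb P\times\mathbb C:\ P(z)=tw^m,\ |t|\le1\}.$$

Let $\tilde Y_s$ be the fibre over $t=1$, and put $Y_s=\tilde Y_s/\sigma$. Let $\mu_m$ act by multiplication on $w$. The map
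$$([z:w],\tau)\mapsto([z:\tau^{-1}w],\tau^m)$$
identifies $(\tilde Y_s\times S^1)/\mu_m$ with the part $|t|=1$ of $\mathcal W$.

The part $w\ne0$ of $\mathcal W$ is $\{z\in\mathbb C^{s+1}:|P(z)|\le1\}$. This is an oriented manifold of real dimension $2s+2$, with boundary $|P|=1$. The part $w=0$ has real dimension $2s$.

Remove a small open ball around $o$, divide by $\sigma$, and choose a semialgebraic triangulation compatible with these parts. The sum of the oriented top simplices has boundary $\pm[T_s]\pm[S^{2s+1}/\sigma]$, because the part $w=0$ contains no $(2s+1)$-simplex. The class $u$ is defined on this whole chain. Finally, $u(\beta u)^s$ is nonzero on the lens space $S^{2s+1}/\sigma$. ∎

**Proposition 6.2.** *There is a smooth connected projective variety $M$ over $\overline{\mathbb Q}$ of dimension $\ell^2+\ell+3$, with a $(\mathbb Z/\ell)^3$-torsor and a class $e\in H^1(M,\mathbb Z)$, such that*
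$$\int_M e\,u_1u_2u_3\,\Delta\ne0\quad\text{in }\mathbb F_\ell .$$

*Proof.* Take an elliptic curve $\mathcal E$ over $\overline{\mathbb Q}$, and identify $\mathcal E(\mathbb C)$ with $S^1\times S^1$ as a Lie group. Then
$$S^1\times T_1=(Y_1\times\mathcal E)/\mu_{\ell^2},\qquad T_\ell\times T_{\ell^2}=(Y_\ell\times Y_{\ell^2}\times\mathcal E)/(\mu_{\ell^{\ell+1}}\times\mu_{\ell^{\ell^2+1}}),$$
where the finite groups act on $\mathcal E$ by translations. So
$$M'=S^1\times T_1\times T_\ell\times T_{\ell^2}$$
is a projective variety over $\overline{\mathbb Q}$ of dimension $\ell^2+\ell+3$.

Let $e$ be the generator of $H^1(S^1)$, and let $u_1,u_2,u_3$ come from the other three factors. For dimension reasons, only the term $y_1y_2^\ell y_3^{\ell^2}$ of $\Delta$ contributes to the integral over $M'$. This integral is nonzero by Lemma 6.1. Take for $M$ a component of a resolution of $M'$ on which it is nonzero. ∎

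On $M$ itself the class $\alpha$ is torsion, so $M$ is not yet an example. The next construction separates $\alpha$ from the torsion classes without raising the dimension.

## 7. Realizing the difference of two torsors

We use the following form of the Lefschetz theorem [GM, Part II, §1.2]. If $W$ is a smooth connected locally closed subvariety of projective space, the inclusion of a general hyperplane section is $(\dim W-1)$-connected. All general choices below lie in nonempty Zariski open sets, so they can be made over $\overline{\mathbb Q}$.

Let $\Gamma$ be a reductive group over $\overline{\mathbb Q}$, possibly disconnected. Choose a faithful representation $\Gamma\subset SL(U)$ with a trivial summand, so that $\Gamma\times\mathbb G_m\subset GL(U)$. Put $r=\dim U$ and
$$B_k=\{\text{surjections }\mathbb C^k\to U\}/(\Gamma\times\mathbb G_m)\ \subset\ \overline B_k=\mathrm{Proj}\,\mathbb C[\mathrm{Hom}(\mathbb C^k,U)]^\Gamma .$$
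The variety $B_k$ is smooth and connected. It is open in the projective variety $\overline B_k$, because the maximal minors are $\Gamma$-invariant. The non-surjective maps have codimension $k-r+1$. Hence $\overline B_k\setminus B_k$ has codimension at least $k-r+1-\dim\Gamma$, and $B_k\to B\Gamma\times\mathbb{CP}^\infty$ is $2(k-r)$-connected.

**Lemma 7.1.** *$Q$ vanishes on $H^3(S,\mathbb Z)$ for every space $S$.*

*Proof.* Let $\iota$ be the fundamental class of $K(\mathbb Z,3)$. For $\ell=2$ we have $Q_1\iota=\iota^2$, which the derivation $Q_2$ kills.

For odd $\ell$, the ring $H^*(K(\mathbb Z,3);\mathbb F_\ell)$ is free graded-commutative on primitive generators, and the odd generators have degrees $2\ell^i+1$. These generators span the primitive elements of odd degree. The class $Q(\iota)$ is primitive of degree $2\ell^2+2\ell+1$, so it is zero. ∎

**Proposition 7.2.** *Let $g:M\to S$ be a morphism of smooth connected projective varieties, with $n=\dim M\ge6$. Let $\mathcal P_0,\mathcal P_1$ be $\Gamma$-torsors on $M$. Suppose all these are defined over $\overline{\mathbb Q}$, and put $\mathcal B=S\times B\Gamma\times\mathbb{CP}^\infty$.*

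*Then there exist, over $\overline{\mathbb Q}$, a line bundle $\mathcal H$ on $M$ and a smooth connected projective $n$-fold $X$ carrying a morphism to $S$, a $\Gamma$-torsor and a line bundle, such that the classifying maps $f:X\to\mathcal B$ and $f_i=(g,\mathcal P_i,\mathcal H):M\to\mathcal B$ satisfy:*

- *(a) $f_*[X]=f_{1*}[M]-f_{0*}[M]$ in $H_{2n}(\mathcal B;\mathbb F_\ell)$;*
- *(b) $f^*$ is injective on $H^5$, and $H^5(X)=f^*H^5(\mathcal B)\oplus R$ with $Q(R)=0$.*

*Proof.* Let $\mathcal U_i$ be the vector bundle associated with $\mathcal P_i$ and $U$. Choose $\mathcal H$ so ample that the sections of each $\mathcal U_i\otimes\mathcal H$ generate it and embed $M$ in a Grassmannian. Place the two lists of sections in disjoint sets of coordinates of $\mathbb C^k$. Together with $g$, they give two closed embeddings of $M$ in $W=S\times B_k$. These represent $f_0,f_1$ and have disjoint images $M_0,M_1$.

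Put $\overline W=S\times\overline B_k$, $\Sigma=\overline W\setminus W$ and $c=\dim W-n$. Take $k$ so large that $\dim\Sigma<c$, $c\geq3$, and $W\to\mathcal B$ is 6-connected.

Let $W'\subset\overline W'$ be the blow-ups along $M_0\sqcup M_1$, with exceptional divisors $E_0,E_1$. Let $h$ be sufficiently ample on $\overline W$. Then the divisor classes
$$D_1=\ell h-E_0-(\ell-1)E_1,\qquad D_2=\dots=D_c=\ell h-E_0-E_1$$
are very ample on $\overline W'$. Let $X$ be the intersection of general members of these $c$ systems. It misses $\Sigma$, it is smooth and projective of dimension $n$, and $X\to W'$ is $n$-connected.

(a) Use coefficients $\mathbb F_\ell$. Poincaré duality gives $H_{2n}(W')=H^{2c}(\overline W',\Sigma)$. This group injects into $H^{2c}(\overline W')$, because $H^{2c-1}(\Sigma)=0$. The image of $[X]$ is
$$D_1\cdots D_c=(-E_0)^c-(-E_1)^c .$$
Each class $(-E_i)^c$ comes from a homology class supported on $E_i$, which pushes forward to $-[M_i]$ in $H_{2n}(W)$. This proves (a).

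(b) Let $j$ be the inclusion of $E_0\sqcup E_1$ in $W'$. The blow-up formula gives
$$H^5(X)=H^5(W')=H^5(W)\oplus j_*H^3(E_0\sqcup E_1).$$
The $Q_i$ commute with $j_*$, because they kill the Thom class of the normal bundle. By Lemma 7.1, $Q$ vanishes on the second summand. ∎

## 8. Proofs of the theorems

For Theorems A and B, take $N=\ell$ in §5 and take $M$ from Proposition 6.2. The $A$-torsor on $M$ induces two $G$-torsors:

- $\mathcal P_1$, through the inclusion $A\subset G$;
- $\mathcal P_0$, through the composite $A\subset G\to\bar G\subset G$.

They induce the same $\bar G$-torsor. By Lemma 5.1, (5.1) and Proposition 6.2,
$$\alpha(\mathcal P_0)=0,\qquad \int_Mu_1u_2u_3\,Q\big(\alpha(\mathcal P_1)\,e\big)\ne0. \tag{8.1}$$

It is enough to construct examples with $p=3$ and $d=\ell^2+\ell$. Indeed, given $z$ on $X$, consider $z\times h^i$ on $X\times\mathbb P^{i+j}$, where $h$ is the hyperplane class. It inherits all the vanishing properties of $z$. Multiplying by $h^j$ and pushing forward recovers $z$, so it also inherits the non-vanishing.

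### Proof of Theorem A

The implication (2)⇒(3) is clear. The implication (3)⇒(1) and the final assertion follow from Proposition 3.1(a),(b).

For (1)⇒(2), apply Proposition 7.2 with $\Gamma=G$, $S=M$ and $g=\mathrm{id}$. We obtain $X$ of dimension $\ell^2+\ell+3$. It carries $Z$ and $\alpha$ from its $G$-torsor, and $e,u_1,u_2,u_3$ from its map to $M$. Define
$$\lambda:H^5(X)\to\mathbb F_\ell,\qquad\lambda(x)=\int_Xu_1u_2u_3\,Q(x).$$
By Proposition 7.2(a) and (8.1), $\lambda(\alpha e)\ne0$.

We claim that $\lambda$ vanishes on torsion classes. By Proposition 7.2(b), it suffices to consider $f^*t$ with $t\in H^5(\mathcal B)$ torsion. By Lemma 5.1(a), $t$ comes from $M\times B\bar G\times\mathbb{CP}^\infty$. The maps $f_0$ and $f_1$ become homotopic after projection to this space. So $\lambda(f^*t)=0$ by Proposition 7.2(a).

Now put
$$z=Z\cdot c_1(L_{e/\ell})\in CH^3(X).$$
This cycle is algebraically trivial, so $\mathrm{cl}_T(z)=0$. It is killed by $\ell$. It is defined over $\overline{\mathbb Q}$, because $L_{e/\ell}$ is torsion. Since $[Z]\cdot e/\ell=\alpha e$ is integral, Lemma 4.2 gives $\mathrm{cl}_{\mathcal D}(z)=0$.

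Suppose $\mathrm{cl}_{HQ}(z)=0$. By Lemma 4.2, there is a torsion class $t$ with $\alpha e+t\in\Phi^5(X)$. Lemma 4.1(a) then gives $0=\lambda(\alpha e+t)=\lambda(\alpha e)$, a contradiction. ∎

### Proof of Theorem B

The implication (4)⇒(5) is clear, and (5)⇒(1) is Proposition 3.1(c).

For (1)⇒(4), apply Proposition 7.2 with $S$ a point and $\Gamma=G\times A\times\mu_\ell$. For $i=0,1$, use the torsor on $M$ formed by $\mathcal P_i$, the given $A$-torsor, and the $\mu_\ell$-torsor $e\bmod\ell$.

On the resulting $X$, define $\lambda$ by the same formula as before, with the $u_j$ coming from the factor $A$. Now $H^1(BA\times B\mu_\ell\times\mathbb{CP}^\infty)=0$. So by Lemma 5.1(a), all of $H^5(\mathcal B)$ comes from $B\bar G\times BA\times B\mu_\ell\times\mathbb{CP}^\infty$. The argument used above shows that
$$\lambda=0\quad\text{on all of }H^5(X). \tag{8.2}$$

Let $L$ be the line bundle given by the factor $\mu_\ell$, and put $z=Z\cdot c_1(L)$. Then $\ell z=0$ and $[z]=\ell\alpha\,c_1(L)=0$. The class $\mathrm{cl}_T(z)$ is represented by $Z^{MU}c_1^{MU}(L)$, where $Z^{MU}$ is defined like $Z$, using Chern classes in $MU$. The universal class $Z^{MU}$ vanishes on the retract $B\bar G$, so it is a reduced class on $D=BG/B\bar G$.

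View $B\mu_\ell$ as a circle bundle over $\mathbb{CP}^\infty$, with fibre $S^1$ and generator $e\in H^1(S^1)$. The universal first Chern class pulls back to a class $\gamma\in\widetilde{MU}^2(B\mu_\ell/S^1)$ lifting $c_1^{MU}(L)$. The Euler class of the circle bundle is $\pm\ell$ times the generator. So the coboundary of $e$ is $\partial e=\pm\ell\,\theta(\gamma)$, and therefore
$$\theta(Z^{MU}\gamma)=\pm\partial(\alpha e).$$
This identity is a commutative square between the last two terms of the cofibre sequence
$$D\wedge S^1\to D\wedge B\mu_\ell\to D\wedge(B\mu_\ell/S^1)\to\Sigma(D\wedge S^1)$$
and the last two terms of
$$\Sigma^5H\mathbb Z\xrightarrow{\delta}\Sigma^6\mathbf I\to\Sigma^6MU\to\Sigma^6H\mathbb Z .$$
Complete it to a map of cofibre sequences. We obtain a reduced class $\nu\in\mathbf I^6(D\wedge B\mu_\ell)$ that lifts $Z^{MU}c_1^{MU}(L)$ and restricts to $\pm\delta(\alpha e)$ on $D\wedge S^1$.

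Pull $\nu$ back to $\mathcal B$. We have $f_0^*\nu=0$, because $\mathcal P_0$ reduces to $\bar G$. We have $f_1^*\nu=\pm\delta(\alpha(\mathcal P_1)e)$, because $M\to B\mu_\ell$ factors through $S^1$. By Proposition 7.2(a) and (8.1),
$$\int_Xu_1u_2u_3\,Q_2\psi(f^*\nu)=\pm\int_Mu_1u_2u_3\,Q(\alpha(\mathcal P_1)e)\ne0 .$$
By (8.2), $Q_2\psi(f^*\nu)$ does not lie in $Q(H^5(X))$. Lemma 4.1(c) gives $\mathrm{cl}_T(z)\neq0$. ∎

### Proof of Theorem C

Use the notation of §5 for the given $N$.

**Claim.** *There is a finite skeleton $S\subset BA$ such that $k\alpha|_S\in\Phi^4(S)$ implies $N\mid k$.*

By Lemma 5.1(c), $N\alpha|_{BA}=0$, so only finitely many values of $k$ need to be considered. It therefore suffices to show that $N\mid k$ whenever $k\alpha|_{S_m}\in\Phi^4(S_m)$ for every skeleton $S_m$.

The groups $\mathbf K^4(S_m)$ are finitely generated. The restriction $\mathbf K^4(S_{m+1})\to\mathbf K^4(S_m)$ is rationally zero, because $BA$ is rationally acyclic. So it has finite image. The nonempty sets $\kappa^{-1}(k\alpha|_{S_m})$ thus have nonempty inverse limit. By the Milnor sequence, $k\alpha|_{BA}$ lifts to $\mathbf K^4(BA)$.

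Landweber [La] proved that
$$MU^*(BA)=MU^*[[t_1,t_2,t_3]]/([N](t_1),[N](t_2),[N](t_3)),$$
where $t_j$ is the first Chern class lifting $y_j$. In particular, $\mathbf F^5(BA)=\prod_iMU^{5+2i}(BA)=0$. So $k\alpha|_{BA}$ lifts to $MU^4(BA)$, and is therefore a polynomial in the $y_j$.

Identify $H^4(BA)$ with $\mathrm{Hom}(H_3(BA),\mathbb Q/\mathbb Z)$ and evaluate on the standard 3-torus. Each $y_iy_j=\beta(u_iy_j)$ gives $0$. By Lemma 5.1(c), $\alpha$ gives $\pm1/N$. Hence $N\mid k$, which proves the claim.

Take $\Gamma=G$ in §7. Let $Y$ be a general linear section of $\overline B_m$ of a fixed dimension greater than $\max(\dim S,4)$, with $m$ very large. Then $Y\subset B_m$ is smooth and projective, and $Y\to BG\times\mathbb{CP}^\infty$ is $\dim Y$-connected. Let $Z$ be the cycle of its $G$-torsor.

Consider the two homomorphisms $A\subset G$ and $A\to\bar G\subset G$. Together with the constant map to $\mathbb{CP}^\infty$, they give maps $s_1,s_0:S\to Y$. By Lemma 5.1(a),
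$$H^4(Y)=H^4(B\bar G\times\mathbb{CP}^\infty)\oplus\mathbb Z\alpha .$$
The map $s_1^*-s_0^*$ kills the first summand and sends $\alpha$ to $\alpha|_S$.

Let $\eta\in H^1(C,\mathbb R)$ and $z=Z\times c_1(L_\eta)$. Suppose that $x\in H^5(Y\times C)$ has real class $N\alpha\times\eta$. For a loop $\gamma$ in $C$, the slant product has the form
$$x/\gamma=t+k\alpha,\qquad k=N\eta(\gamma),$$
with $t$ in the first summand and $k$ an integer. So such an $x$ exists if and only if $N\eta$ is integral. By Lemma 4.2, the kernel of the Deligne class is exactly $\mathrm{Pic}^0(C)[N]$.

If $\mathrm{cl}_{HQ}(z)=0$, Lemma 4.2 allows us to take $x\in\Phi^5(Y\times C)$. The slant product with a loop is induced by a stable map $\Sigma Y_+\to(Y\times C)_+$, so $x/\gamma\in\Phi^4(Y)$. Applying $s_1^*-s_0^*$ gives $k\alpha|_S\in\Phi^4(S)$. By the claim, $N\mid k$. Hence $\eta(\gamma)\in\mathbb Z$ for every loop $\gamma$, and $L_\eta$ is trivial. ∎
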